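\documentclass[10pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand\Pp{\mathbb P}
\newcommand\Qq{\mathbb Q}
\newcommand\E{\mathbb E}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Oo{\mathcal O}
\newcommand\Cc{\mathcal C}
\newcommand\dd{\,\mathrm d}
\newcommand\ba{{\bar\alpha}}
\newcommand\tod{\overset{d}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\tr}{tr}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assump}{Assumption}
\newtheorem{cor}{Corollary}
\allowdisplaybreaks

\begin{document}
\title{Rate-optimal estimation for second-order SPDEs in multiple space dimensions under arbitrary spatial designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a linear parabolic SPDE on the unit cube in dimension $d\ge2$, recorded at $n$ equidistant times at $m$ interior sites. The number and the spacing of the sites are unrestricted. Let $N$ be the number of balls of radius $n^{-1/2}$ needed to cover them. For known damping and designs of full rank, the minimax rate is $(nN)^{-1/2}$ for the normalized volatility and $(nm)^{-1/2}$ for the curvature. For unknown damping, we prove a feasible joint central limit theorem for all three parameters. It holds on the whole range $(0,1)$ of the pure damping parameter and for every square-integrable initial state. We also determine exactly when the usual realized volatility estimator satisfies its standard central limit theorem. This extends a result of Bossert for small damping parameters and corrects it for larger ones.
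\end{abstract}

\noindent\textbf{Keywords:} Central limit theorem, High-frequency data, Irregular designs, Minimax rates, Multi-dimensional SPDEs\\
\textbf{MSC Classification:} 62F12, 62M30, 60H15

\section{Introduction}
Parabolic stochastic partial differential equations (SPDEs) describe quantities, such as temperatures and concentrations, that diffuse under random forcing. Such fields are often monitored by stations that report at a high frequency. The stations rarely form a grid: they may be clustered, or placed along a curve. We determine how much information an arbitrary network of stations carries.

In one space dimension, inference from realized volatilities was developed by Bibinger and Trabs \cite{BT} and linked to a log-linear model by Bibinger and Bossert \cite{BB}. Hildebrandt and Trabs \cite{HT} treated regular grids of any mesh ratio and proved lower bounds. Chong \cite{Ch} studied power variations at finitely many sites under spatially coloured noise.

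For $d=2$, Tonaki, Kaino and Uchida \cite{TKU1} obtained consistent estimators from realized volatilities. They noted that a remainder in the expectation kept them from deriving asymptotic normality. In \cite{TKU2} they use space-time increments on square grids of mesh proportional to $n^{-1/2}$. There they estimate the damping with error $\Oo_\Pp((nm)^{-1/2})$, and the volatility, diffusivity and advection with an extra logarithm. The efficiency theory of Castruccio \cite{Ca} covers irregular designs, but it needs the same smoothness in all directions, which excludes parabolic equations. The model in general dimension is due to Bossert \cite{Bo}. He states central limit theorems at rate $\sqrt{nm}$ for well-separated sites with
\begin{equation}\label{old}
m=\Oo(n^\rho),\qquad \rho<(1-\alpha')/(d+2),
\end{equation}
where $\alpha'\in(0,1)$ is the pure damping parameter.

We remove condition \eqref{old}, the separation condition and the regularity condition on the initial state. The number $m$ is replaced by the covering number $N$ of the design at scale $n^{-1/2}$. In particular, the rate $\sqrt{nm}$ is attained for separated designs with up to order $n^{d/2}$ sites. For the normalized volatility we prove that this range cannot be enlarged. The main results are Propositions \ref{main}, \ref{curv} and \ref{lower}, and Corollary \ref{rates} collects the minimax rates.

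Section \ref{s3} identifies two obstacles. Realized volatilities have a bias of order $n^{\alpha'-1}$, and their spatial correlations decay slowly. Spatial differencing removes the correlations, but it creates a new bias that depends on the unknown diffusivity. In Section \ref{s4} we combine a multiscale partition of the design with temporal filters that cancel all these biases. Filters with vanishing moments are used by Istas and Lang \cite{IL}, and polynomial-annihilating contrasts at irregular sites by Loh \cite{Lo}. Making an estimating equation insensitive to a pilot estimate to high order is the principle of \cite{MSZ}. Section \ref{s5} gives the lower bounds. Notation for the proofs is fixed at the start of Section \ref{s6}.

Our model is that of \cite{Bo}. For $d\ge2$, let
\begin{equation}\label{spde}
\mathrm dX_t=A_\vartheta X_t\dd t+\sigma\dd B_t,\qquad X_0=\xi,\qquad
A_\vartheta=\eta\sum_{l=1}^d\frac{\partial^2}{\partial y_l^2}+\sum_{l=1}^d\nu_l\frac{\partial}{\partial y_l}+\vartheta_0,
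\end{equation}
for $t\in[0,1]$, on $[0,1]^d$ with Dirichlet boundary conditions. The \emph{curvature} is $\kappa=\nu/\eta\in\R^d$, and the \emph{normalized volatility} is $\sigma_0^2=\sigma^2/\eta^{d/2}$.

\section{Probabilistic structure and observation scheme}
For $k\in\N^d$ put
\[
\varphi_k(y)=2^{d/2}\prod_{l=1}^d\sin(\pi k_ly_l),\qquad e_k(y)=e^{-\kappa^\top y/2}\varphi_k(y),\qquad\lambda_k=\eta(\pi^2|k|^2+\gamma),
\]
where $\gamma=|\kappa|^2/4-\vartheta_0/\eta$. Then $A_\vartheta e_k=-\lambda_ke_k$. The noise is $B_t=\sum_k\lambda_k^{-\alpha/2}W^k_te_k$, with independent Brownian motions $W^k$ and $\alpha=d/2-1+\alpha'$. The mild solution is $X_t=\sum_kx_k(t)e_k$, where
\[
\mathrm dx_k=-\lambda_kx_k\dd t+\sigma\lambda_k^{-\alpha/2}\dd W^k,\qquad x_k(0)=\xi_k.
\]
We write $\tilde X$ for the stationary solution, for which the $\xi_k$ are independent $\mathcal N(0,\sigma^2\lambda_k^{-1-\alpha}/2)$. We also use
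\[
q_s(x,y)=\sum_ke^{-\lambda_ks}\varphi_k(x)\varphi_k(y),\qquad K_{\alpha'}=\frac{\Gamma(1-\alpha')}{(4\pi)^{d/2}\alpha'\,\Gamma(d/2)}.
\]
The parameter $\theta=(\sigma^2,\eta,\kappa,\gamma,\alpha')$ lies in a known compact box $\Theta$ with non-empty interior in $(0,\infty)^2\times\R^d\times(-d\pi^2,\infty)\times(0,1)$. Fix $\delta\in(0,1/2)$ and let $D=[\delta,1-\delta]^d$.

\begin{assump}[Observation scheme]\label{A1}
We observe $X_{t_i}(y)$ for $t_i=i\Delta_n$, $\Delta_n=1/n$, $0\le i\le n$, and $y\in S_n$. Here $S_n\subset D$ is any deterministic set of $m_n\ge1$ points. The initial state $\xi$ is any $L^2([0,1]^d)$-valued random variable independent of the noise.
\end{assump}

Among our estimators, only that of Proposition \ref{plain} uses the time $t_0$. A set is \emph{$r$-separated} if its pairwise distances exceed $r$. Fix a $\sqrt{\Delta_n}$-separated subset $S_n'\subset S_n$ that is maximal under inclusion, and put
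\[
N_n=|S_n'|\le Cn^{d/2}.
\]
Up to constants, $N_n$ is the covering number of $S_n$ at scale $\sqrt{\Delta_n}$. For a regular grid in $D$ we have $N_n\asymp\min(m_n,n^{d/2})$. For equidistant points on a segment we have $N_n\asymp\min(m_n,n^{1/2})$.

The next condition is needed only when $\kappa$ is unknown. For the designs of \cite{Bo} one eventually has $S_n'=S_n$, and it reduces to the non-singularity of the limiting design matrix used there.

\begin{assump}[Full rank]\label{A2}
For $S=S_n$ and for $S=S_n'$, the smallest eigenvalue of $|S|^{-1}\sum_{y\in S}\binom1y\binom1y^{\!\top}$ is bounded away from zero for large $n$.
\end{assump}

\section{Volatility estimation}\label{s3}
In this section only $\sigma^2$ is unknown. With $\Delta_iX=X_{t_i}-X_{t_{i-1}}$, the estimator of \cite{Bo} is
\[
\hat\sigma^2=\frac{\eta^{d/2}}{nm_n\Delta_n^{\alpha'}K_{\alpha'}}\sum_{y\in S_n}\sum_{i=1}^ne^{\kappa^\top y}(\Delta_iX)^2(y).
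\]
We analyse it under the condition
\begin{equation}\label{mom}
\E\Big(\sum_kc_k\xi_k\Big)^2\le C_\xi\sum_kc_k^2\lambda_k^{-1-\alpha}\quad\text{for all finitely supported }(c_k),
\end{equation}
which follows from either alternative in \cite[Assumption 2]{Bo}. Define
\begin{gather*}
\beta(y)=\frac{\eta^{d/2}}{K_{\alpha'}\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}\big(q_s(y,y)-(4\pi\eta s)^{-d/2}\big)\dd s,\qquad
E_n=\frac1{m_n}\sum_{\substack{x,y\in S_n\\x\ne y}}(1+n|x-y|^2)^{2\alpha'-2},\\
\Upsilon_{\alpha'}=2+\sum_{h\ge1}\big(2h^{\alpha'}-(h-1)^{\alpha'}-(h+1)^{\alpha'}\big)^2.
\end{gather*}

\begin{prop}\label{plain}
Under Assumption \ref{A1} and \eqref{mom},
\[
\frac{\hat\sigma^2}{\sigma^2}-1=\frac{\Delta_n^{1-\alpha'}}{m_n}\sum_{y\in S_n}\beta(y)+\sqrt{\frac{v_n}{nm_n}}\,\mathcal Z_n+\Oo_\Pp(\Delta_n),
\]
where $\mathcal Z_n\tod\mathcal N(0,1)$ and $v_n=\Upsilon_{\alpha'}+o(1)+v_n'$ with $v_n'\asymp E_n$. The convergence
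\begin{equation}\label{oldclt}
\sqrt{nm_n}\,(\hat\sigma^2-\sigma^2)\tod\mathcal N(0,\Upsilon_{\alpha'}\sigma^4)
\end{equation}
holds if $m_n=o(n^{1-2\alpha'})$ and $E_n\to0$. If $\gamma\ge0$, in particular if $\vartheta_0\le0$, both conditions are also necessary.
\end{prop}

Suppose that the sites are $cm_n^{-1/d}$-separated. The $j$-th nearest neighbour of a site is then at distance at least $c'(j/m_n)^{1/2}$, so $E_n\le C(m_n/n)^{2-2\alpha'}$ for $\alpha'<1/2$. For such designs and $\gamma\ge0$, the exact range of \eqref{oldclt} is therefore $m_n=o(n^{1-2\alpha'})$, in every dimension.

This range is larger than \eqref{old} when $\alpha'<(d+1)/(2d+3)$. When $\alpha'>(d+1)/(2d+3)$ and $\gamma\ge0$, condition \eqref{old} admits designs for which \eqref{oldclt} fails. For $\alpha'\ge1/2$ it fails for all designs. Hence \cite[Proposition 3]{Bo} needs an additional restriction.

Generalized least squares has no such limitation. Let $\mathbf X$ be the vector of observations with $t_i\ge1/\log n$. Let $\Sigma_1$ be its covariance matrix in the stationary model with $\sigma=1$, and put $\check\sigma^2=\mathbf X^\top\Sigma_1^{-1}\mathbf X/\dim\mathbf X$.

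\begin{prop}\label{gls}
Under Assumption \ref{A1}, $\sqrt{nm_n}\,(\check\sigma^2-\sigma^2)\tod\mathcal N(0,2\sigma^4)$.
\end{prop}

The variance $2\sigma^4<\Upsilon_{\alpha'}\sigma^4$ is the Cram\'er--Rao bound of the stationary model. The proposition is elementary, because $\sigma^2$ is a pure scale parameter here. We now turn to the case where $A_\vartheta$ is unknown.

\section{A log-linear model for filtered realized volatilities}\label{s4}
Let $\alpha'_+$ be the largest value of $\alpha'$ in $\Theta$. Set
\[
\zeta=(1-\alpha_+')/2,\qquad\varepsilon=\zeta/3,\qquad M=\tbinom{2d-1}{d}+1,
\]
and fix an integer $A$ with $A^\zeta\ge2M$. For a function $f$ on the sites, write $\langle f,g\rangle=\sum_xf(x)g(x)$. Throughout, $n$ is large.

\paragraph{Spatial contrasts.}
A \emph{block of level $j$} is an $A^{j-1}\sqrt{\Delta_n}$-separated set of $M$ sites that lies in a closed ball of radius $A^j\sqrt{\Delta_n}$. Let $J$ be the largest integer with $A^J\sqrt{\Delta_n}\le1/\log n$, and let $S^{(0)}=S_n'$. For $j=1,\dots,J$, remove blocks of level $j$ from $S^{(j-1)}$, one after another, until none is left. Call the remainder $S^{(j)}$. Each point of $S^{(J)}$ forms a singleton block, to which we assign level $J+1$.

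This partitions $S_n'$ into blocks $B$ of diameter at most $2/\log n$. Pick a point $x_B\in B$. For a singleton let $f_B(x_B)=1$. Otherwise let $f_B$ be a unit vector in $\R^B$ that is orthogonal to all polynomials of degree less than $d$. It exists because these polynomials span a space of dimension $M-1$. For $\ell\ge1$, define
\[
\RV_\ell(B)=\frac1{|\mathcal T|}\sum_{i\in\mathcal T}\langle f_B,X_{t_{i+\ell}}-X_{t_i}\rangle^2,\qquad\mathcal T=\{i:t_i\in[3/5,4/5]\}.
\]

\paragraph{Pilot estimates.}
These use only times in $[1/5,2/5]$. As in \cite{Bo}, let $\tilde\alpha'$ be the binary logarithm of the ratio of the mean squared increments at lags two and one. We compute it at a single site and project it onto the range of $\alpha'$.

Call the design \emph{close} if $S_n'$ contains $x\ne y$ with $n|x-y|^2\le4n^\varepsilon$. In that case fix such a pair and let $\hat\varrho$ be the empirical correlation of $\Delta_iX(x)$ and $\Delta_iX(y)$. Put
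\[
\varrho(u,\alpha')=\frac{(4\pi)^{-d/2}}{K_{\alpha'}\Gamma(1+\alpha)}\int_0^\infty\big(s^\alpha-(s-1)_+^\alpha\big)s^{-d/2}e^{-u/s}\dd s,
\]
and let $\tilde\eta$ minimize $|\varrho(n|x-y|^2/(4\eta),\tilde\alpha')-\hat\varrho|$ over the range of $\eta$. For other designs, $\tilde\eta$ is any fixed value in that range. Pilot values are \emph{accurate} if $|\tilde\alpha'-\alpha'|\le n^{-\varepsilon}$ and, for a close design, $|\tilde\eta-\eta|\le n^{-\varepsilon}$.

\paragraph{Temporal filters.}
The following lemma is the key step. It provides statistics whose means are free of $\eta$ and $\gamma$, up to a negligible error.

\begin{lemma}\label{filter}
There are weights $w^{B,r}_\ell$ for $r=1,2$ and $1\le\ell\le Cn^\varepsilon$, which depend only on the design and, measurably, on the pilot values, such that:
\begin{enumerate}
\item[(i)] $\sum_\ell\ell^{d+1}|w_\ell^{B,r}|\le C$, and $\sum_\ell(c_1w_\ell^{B,1}+c_2w_\ell^{B,2})^2\ge c(c_1^2+c_2^2)$ for all $c_1,c_2\in\R$.
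\item[(ii)] For the stationary solution and fixed accurate pilot values, uniformly in $B$,
\[
\E\sum_\ell w_\ell^{B,r}\RV_\ell(B)=\sigma_0^2K_{\alpha'}(r\Delta_n)^{\alpha'}\sum_{x\in B}f_B(x)^2e^{-\kappa^\top x}+\Oo(\Delta_n^{\alpha'+d}).
\]
\end{enumerate}
\end{lemma}

\paragraph{The estimator.}
Introduce the covariates and coefficients
\[
z_r(x)=(1,-x^\top,\log r)^\top,\qquad\Psi=\big(\log(\sigma_0^2K_{\alpha'}\Delta_n^{\alpha'-\tilde\alpha'}),\,\kappa^\top,\,\alpha'\big)^\top.
\]
Lemma \ref{filter} suggests matching
\[
T=\frac{\Delta_n^{-\tilde\alpha'}}{N_n}\sum_{B,r}|B|\,z_r(x_B)\sum_\ell w_\ell^{B,r}\RV_\ell(B)
\quad\text{with}\quad
G(\psi)=\frac1{N_n}\sum_{B,r}|B|\,z_r(x_B)\sum_{x\in B}f_B(x)^2e^{\psi^\top z_r(x)}.
\]
Fix a compact convex set $\mathcal K\subset\R^{d+1}\times(0,1)$ whose interior contains $(\log(\sigma_0^2K_{\alpha'}),\kappa,\alpha')$ for all $\theta\in\Theta$. Let $\hat\Psi$ minimize $|T-G(\psi)|$ over $\mathcal K$. Inverting the formula for $\Psi$ gives $(\hat\sigma_0^2,\hat\kappa,\hat\alpha')$. Finally, let
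\[
\hat\Omega=G'(\hat\Psi)^{-1}\Cov_{\hat\theta}(T)\,G'(\hat\Psi)^{-\top}.
\]
The covariance is computed in the stationary model, with the pilot values held fixed. It is evaluated at $\hat\theta=(\hat\sigma_0^2\tilde\eta^{d/2},\tilde\eta,\hat\kappa,\gamma_0,\hat\alpha')$, where $\gamma_0$ is any fixed value in the range of $\gamma$.

If $\kappa$ or $\alpha'$ is known, we insert its value everywhere, including in the pilot step, and delete the corresponding components of $T$, $G$ and $\Psi$.

\begin{prop}\label{main}
Grant Assumption \ref{A1} and, if $\kappa$ is unknown, Assumption \ref{A2}. Then
\[
\hat\Omega^{-1/2}(\hat\Psi-\Psi)\tod\mathcal N(0,I),
\]
and the eigenvalues of $nN_n\hat\Omega$ lie in a fixed interval $[c,C]\subset(0,\infty)$ with probability tending to one. In particular,
\[
|\hat\kappa-\kappa|+|\hat\alpha'-\alpha'|=\Oo_\Pp\big((nN_n)^{-1/2}\big),\qquad
\hat\sigma_0^2-\sigma_0^2=\begin{cases}\Oo_\Pp\big((nN_n)^{-1/2}\big),&\alpha'\text{ known},\\\Oo_\Pp\big((nN_n)^{-1/2}\log n\big),&\alpha'\text{ unknown}.\end{cases}
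\]
For the stationary solution these rates are uniform in $\theta\in\Theta$.
\end{prop}

The estimator discards the sites outside $S_n'$. For the curvature these sites do carry additional information.

\begin{prop}\label{curv}
Grant Assumptions \ref{A1} and \ref{A2}, and let $\alpha'$ be known. There is an estimator with $\check\kappa-\kappa=\Oo_\Pp((nm_n)^{-1/2})$. For the stationary solution this rate is uniform in $\theta\in\Theta$.
\end{prop}

\section{Lower bounds}\label{s5}
We call $r_n$ a \emph{lower bound} for $g(\theta)$ if, for the stationary solution, some $c>0$ and all large $n$,
\[
\inf_{\hat g}\sup_{\theta}\Pp_\theta\big(|\hat g-g(\theta)|\ge cr_n\big)\ge1/4.
\]
The infimum runs over all estimators based on the full design $S_n$.

\begin{prop}\label{lower}
The following holds for every sequence of designs.
\begin{enumerate}
\item[(i)] $(nN_n)^{-1/2}$ is a lower bound for $\sigma_0^2$, even if $\kappa$, $\gamma$ and $\alpha'$ are known.
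\item[(ii)] $(nm_n)^{-1/2}$ is a lower bound for $\sigma^2$ and for each $\kappa_l$, even if all other components of $\theta$ are known.
\item[(iii)] Let $S_n$ be $c'\sqrt{\Delta_n}$-separated for some $c'>0$, and let $\sigma^2$ and $\alpha'$ be unknown. Then $(nm_n)^{-1/2}$ is a lower bound for $\alpha'$, and $(nm_n)^{-1/2}\log n$ is a lower bound for $\sigma_0^2$.
\end{enumerate}
\end{prop}

In case (iii) we have $N_n\asymp m_n$. Propositions \ref{main}--\ref{lower} therefore give the following.

\begin{cor}\label{rates}
Consider the stationary model under Assumptions \ref{A1} and \ref{A2}.
\begin{enumerate}
\item[(i)] If $\alpha'$ is known, the minimax rates are $(nN_n)^{-1/2}$ for $\sigma_0^2$ and $(nm_n)^{-1/2}$ for $\kappa$. In particular, $\sigma_0^2$ can be estimated at rate $(nm_n)^{-1/2}$ if and only if $m_n=\Oo(N_n)$.
\item[(ii)] If $\alpha'$ is unknown and the design is $c'\sqrt{\Delta_n}$-separated, the minimax rates are $(nm_n)^{-1/2}$ for $\kappa$ and $\alpha'$, and $(nm_n)^{-1/2}\log n$ for $\sigma_0^2$.
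\end{enumerate}
\end{cor}

Two questions remain open. We do not claim that the variance in Proposition \ref{main} is minimal, and the constants in the construction have not been tuned for finite samples. We also do not determine the optimal rates when $\alpha'$ is unknown and the design is finer than $\sqrt{\Delta_n}$.

\section{Proofs}\label{s6}
We abbreviate $a=\alpha'$, $\tilde a=\tilde\alpha'$ and $\ba=1+\alpha=d/2+a$, and we drop the index $n$ from $\Delta_n,m_n,N_n,S_n,S_n'$. The positive constants $c,C$ depend only on $d,\delta,\Theta$ and the constants in the hypotheses. Our bounds remain valid in a small neighbourhood of $\Theta$. For matrices, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_F$ the Frobenius norm.

Let $Y\sim\mathcal N(0,R)$, let $\mathsf M$ be symmetric, and let $\mu_i$ be the eigenvalues of $R^{1/2}\mathsf MR^{1/2}$. Then $Y^\top\mathsf MY$ is a sum of independent variables $\mu_i\chi_1^2$ and has variance $2\sum\mu_i^2$. By Lyapunov's theorem it is asymptotically normal after standardization if
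\begin{equation}\label{lyap}
\max_i\mu_i^2\Big/\sum_i\mu_i^2\to0.
\end{equation}
This criterion is also the basis of the central limit theorems in \cite{HT}.

\subsection{Covariance estimates}
Put $Z_t(y)=e^{\kappa^\top y/2}\tilde X_t(y)$. Since $\lambda^{-\ba}=\Gamma(\ba)^{-1}\int_0^\infty s^\alpha e^{-\lambda s}\dd s$, we have for $t\ge0$
\begin{equation}\label{cov}
\Cc(t;x,y):=\Cov(Z_0(x),Z_t(y))=\frac{\sigma^2}{2\Gamma(\ba)}\int_0^\infty s^\alpha q_{s+t}(x,y)\dd s.
\end{equation}
For $x,y\in D$, the method of images and the eigenfunction series give
\begin{equation}\label{heat}
q_s(x,y)=\frac{e^{-\eta\gamma s-|x-y|^2/(4\eta s)}}{(4\pi\eta s)^{d/2}}+\Oo(e^{-c/s})\quad(s\le1),\qquad q_s(x,y)=\Oo(e^{-cs})\quad(s\ge1).
\end{equation}
Indeed, every proper image of $y$ is at distance at least $2\delta$ from $x$. The error bounds also hold for each derivative in $s$ and $x$.

For $f\in\R^S$ let $\hat f(k)=\langle f,\varphi_k\rangle$. Let $\Sigma$ be the covariance matrix of $(Z_{t_i}(y))_{i\le n,\,y\in S}$. Each sampled mode is an AR(1) process. Hence the quadratic form of $\Sigma$ at $f=(f_0,\dots,f_n)$ is
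\begin{equation}\label{spec}
\Sigma[f]=\frac{\sigma^2}{4\pi}\sum_k\lambda_k^{-\ba}\int_{-\pi}^\pi p(\lambda_k\Delta,\omega)\Big|\sum_j\hat f_j(k)e^{\mathrm ij\omega}\Big|^2\dd\omega,\qquad p(\tau,\omega)=\frac{\sinh\tau}{\cosh\tau-\cos\omega},
\end{equation}
where
\begin{equation}\label{pb}
\tanh(\tau/2)\le p\le\coth(\tau/2),\qquad|\partial_\tau\log p|=|\coth\tau-p|\le1/\sinh\tau.
\end{equation}
Set $\rho_h(x,y)=\Delta^{-a}\Cov(\Delta_iZ(x),\Delta_{i+h}Z(y))$.

A \emph{filter of order $P$} is a finitely supported sequence $(w_\ell)_{\ell\ge0}$ with $\sum_\ell w_\ell\ell^j=0$ for $0\le j\le P$. For such a filter, $0\le b\le P$ and $u\ge0$, define
\[
F_b^w(u,a)=-\frac{(4\pi)^{-d/2}}{\Gamma(\ba)}\int_0^\infty s^\alpha\sum_\ell w_\ell(s+\ell)^{b-d/2}e^{-u/(s+\ell)}\dd s.
\]
By Taylor's formula, the integrand is $\Oo(s^{a+b-P-2})$ at infinity, so the integral converges.

\begin{lemma}\label{covl}
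Let $x,y\in D$.
\begin{enumerate}
\item[(i)] If $j=0$, or if $j\le d$ and $|x-y|\ge\sqrt\Delta$, then
\[
|\nabla_x^j\rho_h(x,y)|\le C|x-y|^{-j}(1+|h|)^{-1}(1+|h|+n|x-y|^2)^{a-1}.
\]
Moreover, $\rho_0(x,y)\ge c(1+n|x-y|^2)^{a-1}$.
\item[(ii)] If $w$ has order $P\le d$ and $u=n|x-y|^2/(4\eta)$, then
\[
-2\sum_\ell w_\ell\,\Cc(\ell\Delta;x,y)=\sigma_0^2\Delta^a\sum_{b=0}^P\frac{(-\eta\gamma\Delta)^b}{b!}F_b^w(u,a)+\Oo\Big(\Delta^{P+1}\sum_\ell|w_\ell|\ell^{P+1}\Big).
\]
\item[(iii)] Consider an $r$-separated design with $r\le1$. For $s\le cr^2$, all eigenvalues of the matrix $(q_s(x,y))_{x,y}$ are of order $s^{-d/2}$. Moreover, $\Sigma\ge c\min(r^2,\Delta)^aI$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{heat}, $|\partial_s^l\nabla_x^jq_s|\le C(s+|x-y|^2)^{-d/2-l-j/2}$. So \eqref{cov} gives
\[
|\partial_t^l\nabla_x^j\Cc|\le C(t+|x-y|^2)^{a-l-j/2},\qquad l=1,2.
\]
Now $\Delta^a\rho_0=2\Cc(0)-2\Cc(\Delta)$, and for $h\ge1$, $-\Delta^a\rho_h$ is the second difference of $\Cc$ at $h\Delta$. Use $l=1$ if $h=0$, or if $h=1$ and $|x-y|<\sqrt\Delta$. Use $l=2$ otherwise. This proves the upper bound.

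For the lower bound, \eqref{cov} yields
\begin{equation}\label{vario}
2\Cc(0)-2\Cc(t)=\frac{\sigma^2}{\Gamma(\ba)}\int_0^\infty\big(s^\alpha-(s-t)_+^\alpha\big)q_s\dd s.
\end{equation}
By \eqref{heat} and the strict positivity of $q$, we have $q_s\ge cs^{-d/2}$ for $|x-y|^2\le s\le4(d+1)$. Take $t=\Delta$ and restrict the integral to $2\le s/(\Delta+|x-y|^2)\le4$.

(ii) Subtract from $q_s$ the Gaussian term in \eqref{heat}, with $e^{-\eta\gamma s}$ replaced by its Taylor polynomial of degree $P$. The subtracted part produces the sum over $b$. The $(P+1)$-th derivative of the remainder is bounded by the decreasing function $Cs^{-d/2}\min(1,1/s)$, which is integrable against $s^\alpha\dd s$. Taylor's formula in $\ell\Delta$ gives the error term.

(iii) By \eqref{heat}, the diagonal entries are of order $s^{-d/2}$. The off-diagonal entries of a row sum to at most
\[
Cs^{-d/2}\sum_{l\ge1}l^de^{-cl^2r^2/s}+Cr^{-d}e^{-c/s}.
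\]
This is less than half the diagonal entry when $s/r^2$ is small, which proves the first claim. Next, by \eqref{pb},
\[
\lambda^{-\ba}p(\lambda\Delta,\omega)\ge\tfrac12\lambda^{-\ba}(1-e^{-\lambda\Delta})\ge c\int_0^\Delta s^\alpha e^{-\lambda s}\dd s.
\]
Insert this in \eqref{spec} and apply the first claim for $s\le c\min(r^2,\Delta)$.
\end{proof}

\subsection{Proofs of Section \ref{s3}}
\begin{proof}[Proof of Proposition \ref{plain}]
\emph{Initial state.} Write $X=X^0+g$ with $g_t=e^{tA_\vartheta}\xi$. By \eqref{mom} and a geometric series,
\[
\E\sum_i(\Delta_ig)^2(y)\le C\sum_k\lambda_k^{-\ba}(1-e^{-\lambda_k\Delta})\le C\Delta^a.
\]
The covariance matrix of $(\Delta_iX^0(y))_i$ is dominated by its stationary counterpart, whose norm is at most $C\Delta^a$ by Lemma \ref{covl}(i). By independence, $\E(\sum_i\Delta_ig(y)\Delta_iX^0(y))^2\le C\Delta^{2a}$. Replacing $X$ by $X^0$ thus changes $\hat\sigma^2$ by $\Oo(\Delta)$ in $L^1$. The stationary initial state also satisfies \eqref{mom}, so we may assume $X=\tilde X$.

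\emph{Mean.} In \eqref{vario} with $x=y$, the kernel $(4\pi\eta s)^{-d/2}$ contributes $\sigma_0^2K_at^a$, by a Beta integral. Its difference from $q_s(y,y)$ is $\Oo(s^{-d/2}\min(s,1))$. Also
\[
|s^\alpha-(s-t)_+^\alpha-\alpha ts^{\alpha-1}|\le Cts^{\alpha-1}\min(1,t/s).
\]
Hence $\beta$ is bounded and
\begin{equation}\label{diag}
2\Cc(0;y,y)-2\Cc(t;y,y)=\sigma_0^2K_a\big(t^a+t\beta(y)\big)+\Oo(t^{1+a}).
\end{equation}
With $t=\Delta$ this gives the stated bias.

\emph{Fluctuations.} We have $\Var(\hat\sigma^2/\sigma^2)=v_n/(nm)$, where
\[
v_n=\frac2{m\sigma_0^4K_a^2}\sum_{x,y\in S}\sum_{|h|<n}\Big(1-\frac{|h|}n\Big)\rho_h(x,y)^2.
\]
By \eqref{diag}, $\rho_h(y,y)\to\frac12\sigma_0^2K_a(|h+1|^a-2|h|^a+|h-1|^a)$ uniformly in $y$. By dominated convergence, the terms with $x=y$ contribute $\Upsilon_a+o(1)$. The other terms are of order $E_n$ by Lemma \ref{covl}(i).

Let $R_h=(\rho_h(x,y))_{x,y}$ and $R=(R_{i-i'})_{i,i'}$. The same lemma gives $\|R_h\|_F\le C\|R_0\|_F/(1+|h|)$. Thus $\|R\|\le C\|R_0\|_F\log n$, whereas $\|R\|_F^2\ge n\|R_0\|_F^2$. So \eqref{lyap} holds. This proves the expansion, and with it the sufficiency of the two conditions.

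\emph{Necessity.} If $\gamma\ge0$, then $q_s(y,y)\le(4\pi\eta s)^{-d/2}$ by the maximum principle. As $q_s$ decays exponentially, $\beta\le-c$ on $D$. Therefore
\[
\sqrt{nm}\,(\hat\sigma^2/\sigma^2-1)=-b_n(1+o_\Pp(1))+\sqrt{v_n}\,\mathcal Z_n,\qquad b_n\asymp(mn^{2a-1})^{1/2}.
\]
After division by $b_n+\sqrt{v_n}$, every subsequential limit of the right side is almost surely non-zero. Tightness thus forces $b_n$ and $v_n$ to be bounded. The subsequential limits are then $\mathcal N(-\lim b_n,\lim v_n)$. So \eqref{oldclt} requires $b_n\to0$ and $E_n\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gls}]
The matrix $\Sigma_1$ is invertible by Lemma \ref{covl}(iii). For the stationary solution, $\tilde{\mathbf X}^\top\Sigma_1^{-1}\tilde{\mathbf X}/\sigma^2$ is chi-square with $nm(1+o(1))$ degrees of freedom, and the claim follows.

In general, drive $X$ and $\tilde X$ by the same noise. Then $\mathbf X=\tilde{\mathbf X}+\sum_kc_kg_k$, where $g_k=(e^{-\lambda_kt_i}e_k(y))_{i,y}$, and the coefficients $c_k=\xi_k-\tilde x_k(0)$ are almost surely square-summable. Let $t_*=1/\log n$. For $\sigma=1$, the vector $g_k$ is the covariance of $\tilde{\mathbf X}$ with $2\lambda_k^\ba e^{-\lambda_kt_*}\tilde x_k(t_*)$. So $g_k^\top\Sigma_1^{-1}g_k$ is at most the variance of this variable, and
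\[
\sigma^{-2}\,\E\sum_k(g_k^\top\Sigma_1^{-1}\tilde{\mathbf X})^2=\sum_kg_k^\top\Sigma_1^{-1}g_k\le2\sum_k\lambda_k^\ba e^{-2\lambda_kt_*}\le C(\log n)^{d+1}.
\]
By the Cauchy--Schwarz inequality in $k$, the quadratic forms of $\mathbf X$ and $\tilde{\mathbf X}$ differ by $\Oo_\Pp((\log n)^{d+1})=o_\Pp(\sqrt{nm})$.
\end{proof}

\subsection{Proofs of Section \ref{s4}}
\subsubsection{Proof of Lemma \ref{filter}}
All filters in this proof are supported on $\ell\ge1$ and have order at least $d$. Write $w^*(z)=\sum_\ell w_\ell\ell^z$. Expanding the exponential gives
\begin{equation}\label{series}
F_b^w(u,a)=\sum_{j\ge0}\frac{(-u)^j}{j!}\,g_{b-j}(a)\,w^*(a+b-j),\qquad g_i(a)=-\frac{\Gamma(-a-i)}{(4\pi)^{d/2}\,\Gamma(d/2-i)}.
\end{equation}
For $j>b$ the coefficient is a Beta integral. For $j\le b$ it follows by analytic continuation in the exponent. Note that $g_0(a)=K_a$, that $g_i(a)\ne0$ for $i<0$, and that $F_b^w=(-\partial_u)^{d-b}F_d^w$.

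The \emph{dilation} of $w$ by $U\in\N$ puts the weight $w_\ell$ at lag $U\ell$. It replaces $w^*(z)$ by $U^zw^*(z)$, and $F_b^w(u,a)$ by $U^{a+b}F_b^w(u/U,a)$.

We use the classical fact that the functions $\ell^{z}(\log\ell)^i$, for finitely many real $z$ and $0\le i<i_z$, form a Chebyshev system on $(0,\infty)$. Consequently, $L$ Hermite conditions on $w^*$ at real points can be met, uniquely, with any $L$ given lags. The solution depends continuously on the conditions.

\emph{Step 1: base filters.} Let $Q=\lceil d/\varepsilon\rceil$. Let $w^1$ be the filter of order $d+Q$ for which $(w^1)^*-1$ has a $Q$-fold zero at $\tilde a$, and $(w^1)^*$ has $Q$-fold zeros at $\tilde a+1,\dots,\tilde a+d$. We take it supported on $\{1,\dots,L_0\}$, where $L_0$ is the number of conditions. Let $w^2$ be its dilation by $2$. These two filters are linearly independent and continuous in $\tilde a$.

For $\mu+l\ge0$ we have $|\partial_s^l(s^{-\mu}e^{-u/s})|\le C(s+u)^{-\mu-l}$. Apply Taylor's formula with $l=d+Q+1$ and integrate in $s$. For $u$ bounded away from zero, $b\le d$ and fixed $i,j$, this gives
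\begin{equation}\label{decay}
|u^j\partial_u^j\partial_a^iF_b^{w^r}(u,a)|\le Cu^{a-1-Q}(1+|\log u|)^i\le Cu^{-Q}.
\end{equation}

\emph{Step 2: a density statement.} Let $\mathcal V$ be the space of filters $v$ of order $d$, supported on $\ell>2L_0$, for which $v^*$ has $Q$-fold zeros at $\tilde a,\dots,\tilde a+d$. Let $I\subset(0,\infty)$ be a compact interval and let $J_0\in\N$. We claim that the map
\[
\mathcal F:\mathcal V\to C^{J_0}(I)^Q,\qquad\mathcal Fv=\big(\partial_a^iF_d^v(\cdot,\tilde a)\big)_{0\le i<Q},
\]
has dense range.

Let $(\Lambda_i)_{i<Q}$ be continuous functionals such that $\sum_i\Lambda_i((\mathcal Fv)_i)=0$ on $\mathcal V$. The terms $j\le d$ of \eqref{series} do not contribute to $\mathcal Fv$. Hence $\sum_\ell v_\ell h(\ell)=0$ for all $v\in\mathcal V$, where
\[
h(\ell)=\sum_{j>d}\frac{(-1)^j}{j!}\sum_{i<Q}\Lambda_i(u^j)\,\partial_a^i\big[g_{d-j}(a)\ell^{a+d-j}\big]_{a=\tilde a}.
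\]
The series converges absolutely, since $|\Lambda_i(u^j)|\le C^j$ and the derivatives of $g_{d-j}$ are bounded in $j$. By linear algebra, on $\ell>2L_0$ the function $h$ is a combination of the functions $\ell^j$ and $\ell^{\tilde a+b}(\log\ell)^i$ that define $\mathcal V$. Their exponents are non-negative, whereas $h(\ell)\to0$ as $\ell\to\infty$. So $h(\ell)=0$ for all integers $\ell>2L_0$.

Suppose that some $\Lambda_i(u^j)$ with $j>d$ is non-zero. Take the smallest such $j$ and, for it, the largest $i$. Then $h(\ell)$ is asymptotic to a non-zero multiple of $\ell^{\tilde a+d-j}(\log\ell)^i$, a contradiction. Since $0\notin I$, the monomials $u^j$ with $j>d$ span a dense subspace of $C^{J_0}(I)$. So all $\Lambda_i$ vanish, and the Hahn--Banach theorem proves the claim.

\emph{Step 3: uniform interpolation.} Let $\mathcal P$ be the space of $Q$-tuples of polynomials of degree less than $J_0$. Let $\mathcal H:C^{J_0}(I)^Q\to\mathcal P$ be Hermite interpolation at $J_0$ nodes in $I$, counted with multiplicity. By Newton's formula, $\mathcal H$ is a projection whose norm is at most some $C_*$, whatever the nodes.

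By Step 2 there is a linear map $\mathcal E:\mathcal P\to\mathcal V$ with $\|\mathcal{FE}-\mathrm{id}\|<1/(2C_*)$. Then $\mathcal{HFE}$ is invertible on $\mathcal P$, with an inverse of norm at most $2$. For $\Phi\in C^{J_0}(I)^Q$, the filter $v=\mathcal E(\mathcal{HFE})^{-1}\mathcal H\Phi$ has bounded support and satisfies
\begin{equation}\label{interp}
\mathcal{HF}v=\mathcal H\Phi,\qquad\max_\ell|v_\ell|\le C\|\Phi\|_{C^{J_0}}.
\end{equation}
These bounds are uniform in $\tilde a$. Indeed, by adjusting finitely many entries, $\mathcal E$ extends continuously to a neighbourhood of any given $\tilde a$, and the strict inequality persists. Finitely many such neighbourhoods cover the range of $\tilde a$. This also makes the choice measurable.

\emph{Step 4: correctors.} If $B$ is a singleton, or has level $j\le J$ with $U:=A^{2j}>n^\varepsilon$, put $w^{B,r}=w^r$.

For any other block the design is close. For distinct $x,y\in B$ and all admissible $\eta$, the numbers $n|x-y|^2/(4\eta U)$ lie in a fixed compact interval $I\subset(0,\infty)$. Take as nodes their values at $\eta=\tilde\eta$, each with multiplicity $Q+d$, so that $J_0=(Q+d)\binom M2$. Apply \eqref{interp} to
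\[
\Phi_i(u)=-\partial_a^i\big[U^{-a-d}F_d^{w^r}(Uu,a)\big]_{a=\tilde a},\qquad i<Q.
\]
By \eqref{decay}, the resulting filter satisfies $\max|v_\ell|\le CU^{-d-Q}$. Let $w^{B,r}$ be $w^r$ plus the dilation of $v$ by $U$. It is supported on $\ell\le Cn^\varepsilon$, and the first bound in (i) holds because $Q\ge1$. The second holds because $w^{B,r}_\ell=w^r_\ell$ for $\ell\le2L_0$.

\emph{Step 5: the mean.} Write $w=w^{B,r}$. As $\sum_\ell w_\ell=0$,
\[
\E\sum_\ell w_\ell\RV_\ell(B)=-2\sum_{x,y\in B}f_B(x)f_B(y)e^{-\kappa^\top(x+y)/2}\sum_\ell w_\ell\,\Cc(\ell\Delta;x,y).
\]
Apply Lemma \ref{covl}(ii) with $P=d$. Its error term is $\Oo(\Delta^{d+1})$. Recall that $n^{-\varepsilon Q}\le n^{-d}$.

For $x=y$, \eqref{series} gives $F_b^w(0,a)=g_b(a)w^*(a+b)$. This equals $K_ar^a+\Oo(n^{-d})$ for $b=0$, and it is $\Oo(n^{-d})$ for $1\le b\le d$.

For $x\ne y$ we show that $F_b^w(u,a)=\Oo(n^{-d})$. If $U>n^\varepsilon$, this is \eqref{decay}. Otherwise consider the function $(u',a)\mapsto F_b^w(Uu',a)$ for $u'\in I$. Its derivatives of order $Q$ are bounded, by \eqref{decay} and the bound on $v$. By construction, its derivatives of lower order vanish at $(n|x-y|^2/(4\tilde\eta U),\tilde a)$. Taylor's formula gives the bound $C(|\tilde\eta-\eta|+|\tilde a-a|)^Q\le Cn^{-d}$. This proves (ii).\qed

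\subsubsection{Proof of Proposition \ref{main}}
We first show that the contrasts remove the long-range dependence. Let
\[
R_h(B,B')=\Delta^{-a}\Cov\big(\langle f_B,\Delta_i\tilde X\rangle,\langle f_{B'},\Delta_{i+h}\tilde X\rangle\big).
\]

\begin{lemma}\label{blocks}
We have $|R_h(B,B')|\le C(1+|h|)^{-1-\zeta/2}$ and $\sum_{B,B'}|R_h(B,B')|\le CN(1+|h|)^{-1-\zeta/2}$.
\end{lemma}

\begin{proof}
Measure lengths in units of $\sqrt\Delta$, and put
\[
g(x,y)=(1+|h|)^{1+\zeta/2}e^{-\kappa^\top(x+y)/2}\rho_h(x,y).
\]
By Lemma \ref{covl}(i), $|g|\le C(1+|x-y|)^{-\zeta}$, which gives the first claim. Also $|\nabla_x^dg|\le C|x-y|^{-d-\zeta}$ for $|x-y|\ge1$. The matrix $R_h$ is symmetric, and all blocks of level at least $j$ lie in $S^{(j-1)}$. It therefore suffices to prove, for each block $B$ of level $j$, that
\begin{equation}\label{row}
\sum_{y\in S^{(j-1)}}|\langle f_B,g(\cdot,y)\rangle|\le C.
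\end{equation}

For $0\le i\le j\le J$, a closed ball of radius $A^i$ centred in $S'$ contains at most $M^i$ points of $S^{(j)}$. This is clear for $i=0$. For $i\ge1$, a maximal $A^{i-1}$-separated subset of these points has fewer than $M$ elements, because $S^{(j)}$ contains no block of level $i$. The balls of radius $A^{i-1}$ around its elements cover all the points, and induction applies. By a covering argument, a ball of radius $t\ge A^j$ contains at most $CM^j(t/A^j)^d$ points of $S^{(j)}$.

Consequently, the points with $|y-x_B|\le4A^j$ contribute at most $C\sum_{i\le j}M^iA^{-\zeta i}\le C$ to \eqref{row}. If $j\le J$, then $f_B$ annihilates the Taylor polynomial of degree $d-1$ at $x_B$. Each remaining term is thus at most $CA^{jd}|y-x_B|^{-d-\zeta}$. Summing over dyadic shells gives $CM^jA^{-\zeta j}\sum_{l\ge0}2^{-\zeta l}\le C$. If $j=J+1$, the remaining terms total at most $C|S^{(J)}|A^{-\zeta J}\le C2^{-J}(\log n)^d$. This is bounded because $J\asymp\log n$.
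\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
\emph{Step 1: change of measure.} Let $\Pp$ be the joint law of the paths on $[1/5,2/5]$ and on $[3/5,1]$. Let $\Qq$ be the law under which these two paths are independent and stationary.

By Kakutani's theorem \cite{Ka}, $\bigotimes_k\mathcal N(b_k,(1-c_k)s_k^2)$ is equivalent to $\bigotimes_k\mathcal N(0,s_k^2)$ if all $c_k<1$ and $\sum_k(b_k^2/s_k^2+c_k^2)<\infty$. The transition law over time $1/5$ from a state with coefficients $(x_k)\in\ell^2$ has $b_k=e^{-\lambda_k/5}x_k$, $c_k=e^{-2\lambda_k/5}$ and $s_k^2=\sigma^2\lambda_k^{-\ba}/2$. It is therefore equivalent to the stationary law, and the Markov property gives $\Pp\ll\Qq$. Bounds in probability thus pass from $\Qq$ to $\Pp$. For the stationary solution they pass uniformly in $\theta$, since then
\[
\E_\Qq(\mathrm d\Pp/\mathrm d\Qq)^2=\prod_k(1-e^{-2\lambda_k/5})^{-1}\le C.
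\]
We work under $\Qq$, except in Step 4.

\emph{Step 2: the pilots are accurate.} By Lemma \ref{covl}(i), the empirical second moments in the pilot step, divided by $\Delta^a$, have variance $\Oo(1/n)$. By \eqref{diag} and Lemma \ref{covl}(ii) with $P=0$,
\[
\tilde a-a=\Oo_\Qq(n^{-\zeta}),\qquad\hat\varrho-\varrho(u,a)=\Oo_\Qq(n^{-\zeta}),
\]
where $u=n|x-y|^2/(4\eta)\in[c,Cn^\varepsilon]$. We have $|\partial_a\varrho|\le C$. Restricting the integral to $u+1\le s\le2u+2$ shows that $-u\partial_u\varrho\ge c/u$ for $u\ge c$. Hence $\tilde\eta-\eta=\Oo_\Qq(n^{\varepsilon-\zeta})$ for close designs. As $\zeta=3\varepsilon$, the pilots are accurate with probability tending to one. We now condition on the first path and assume that they are accurate. Then $\Delta^{a-\tilde a}\to1$.

\emph{Step 3: normality of $T$.} By Lemma \ref{filter}(ii) and $N\le Cn^{d/2}$,
\[
\E T-G(\Psi)=\Oo(n^{-d})=o\big((nN)^{-1/2}\big).
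\]
Let $Y=(\Delta^{-\tilde a/2}\langle f_B,\Delta_iX\rangle)_{i,B}$, with increments taken from the second path, and let $R$ be its covariance matrix. Lemma \ref{blocks} gives
\[
\|R\|_F^2\le CnN,\qquad\|R\|\le C\sum_h\|R_h\|_F\le C\sqrt N.
\]
For a unit vector $e$, write $e^\top T=Y^\top\mathsf MY$. The matrix $\mathsf M$ is block diagonal in $B$. Lemma \ref{filter}(i) and the inequality $\sum_i(Y_{i+1,B}+\dots+Y_{i+\ell,B})^2\le\ell^2\sum_iY_{i,B}^2$ give $\|\mathsf M\|\le C/(nN)$. So the coefficients $\mu_i$ of $\sqrt{nN}\,e^\top T$ satisfy
\begin{equation}\label{mu}
\sum_i\mu_i^2\le C,\qquad\max_i|\mu_i|\le Cn^{-1/2}.
\end{equation}

To bound the variance from below, regard $e^\top T$ as a quadratic form in the variables $\Delta^{-\tilde a/2}\langle f_B,X_{t_i}\rangle$. The $f_B$ are orthonormal, so Lemma \ref{covl}(iii), applied to $S'$, shows that the covariance matrix of these variables is at least $cI$. For $i\in\mathcal T$, the entry of the form at $((i,B),(i+\ell,B))$ is
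\[
-\frac{|B|}{N|\mathcal T|}\sum_re^\top z_r(x_B)\,w_\ell^{B,r}.
\]
Hence, by Lemma \ref{filter}(i),
\[
\Var(e^\top T)\ge\frac c{nN^2}\sum_{B,r}|B|\,(e^\top z_r(x_B))^2\ge\frac c{nN}.
\]
The last step uses Assumption \ref{A2} and the vanishing diameters of the blocks. If $\kappa$ is known, the covariates do not involve $x$ and no assumption is needed. Thus $nN\Cov(T)$ has its eigenvalues in $[c,C]$, and \eqref{lyap} holds uniformly in $e$ and in the pilot values.

\emph{Step 4: normality under $\Pp$.} Let $\mathcal Z_n$ be the standardized version of $e^\top T$, where $e$ may depend on $n$ and on the first path. We show that $\E_\Qq[\mathcal Le^{\mathrm it\mathcal Z_n}]\to e^{-t^2/2}\,\E_\Qq\mathcal L$ for all $\mathcal L\in L^1(\Qq)$. The choice $\mathcal L=\mathrm d\Pp/\mathrm d\Qq$ then gives normality under $\Pp$.

By approximation, we may take $\mathcal L$ to be a bounded function of the first path and of finitely many coordinates $x_k(t)$ of the second. Compress the quadratic form to the orthogonal complement of these Gaussian variables. By \eqref{mu}, this changes it by a form of bounded rank and norm $\Oo(n^{-1/2})$, hence by $o_\Qq(1)$. Given the first path, the compressed form is independent of $\mathcal L$. Step 3 now gives the limit.

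\emph{Step 5: linearization.} Uniformly on $\mathcal K$,
\[
G'(\psi)=\frac1N\sum_{x\in S'}\sum_rz_r(x)z_r(x)^\top e^{\psi^\top z_r(x)}+\Oo(1/\log n),
\]
and $G''$ is bounded. So $(\psi-\psi')^\top(G(\psi)-G(\psi'))\ge c|\psi-\psi'|^2$. Since $|G(\hat\Psi)-G(\Psi)|\le2|T-G(\Psi)|$, we get $\hat\Psi-\Psi=\Oo_\Qq((nN)^{-1/2})$. With probability tending to one, $\hat\Psi$ is therefore interior, and then $G(\hat\Psi)=T$. It follows that
\[
\hat\Psi-\Psi=G'(\Psi)^{-1}(T-\E T)+o_\Qq\big((nN)^{-1/2}\big).
\]
The rates for $\hat\sigma_0^2$ follow from
\[
\log(\hat\sigma_0^2/\sigma_0^2)=\hat\Psi_1-\Psi_1+(\hat\alpha'-a)\log n-\log(K_{\hat\alpha'}/K_a).
\]

\emph{Step 6: the plug-in covariance.} Let $\hat R$ be the matrix $R$ computed at $\hat\theta$. For fixed $h$, Lemma \ref{covl}(ii) gives $\rho_h(x,y)=\sigma_0^2F_0^w(u,a)+o(1)$ for a fixed filter $w$. The function $F_0^w$ is continuous in $(u,a)$ up to $u=\infty$, where it vanishes. For a close design, $\tilde\eta$ is consistent. Otherwise $u\ge cn^\varepsilon$ for all distinct $x,y\in S'$, under both $\theta$ and $\hat\theta$. Large $h$ is controlled by Lemma \ref{blocks}. So the entries of $\hat R-R$ tend to zero in probability, uniformly. Their absolute sum is $\Oo(nN)$ by Lemma \ref{blocks}, and therefore $\|\hat R-R\|_F^2=o_\Qq(nN)$. Since $\Var(e^\top T)=2\tr((\mathsf MR)^2)$, we conclude that $nN(\Cov_{\hat\theta}(T)-\Cov_\theta(T))\to0$ in probability. The Cram\'er--Wold device and Slutsky's lemma complete the proof.
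\end{proof}

\subsubsection{Proof of Proposition \ref{curv}}
Let $N(r)$ be the largest size of an $r$-separated subset of $S$. A volume argument gives $N(\sqrt\Delta)\asymp N$ and $N(r/L)\le CL^dN(r)$ for $L\ge1$. For $f\in\R^S$ and $s>d/2$, put $\|f\|_s^2=\sum_{k\in\N^d}|k|^{-2s}\hat f(k)^2$. The next lemma is also used for the lower bounds. Part (i) is a dual form of the spline approximation argument of Strang and Fix \cite{SF}.

\begin{lemma}\label{four}
\begin{enumerate}
\item[(i)] There is $C_1\ge1$ with the following property. For each $H\in\N$ there is a subspace $\mathcal W_H\subset\R^S$ of codimension at most $C_1N(1/H)$ on which
\[
\|f\|_{2d}^2\le CH^{-2(2d-\ba)}\sum_{|k|\ge H}|k|^{-2\ba}\hat f(k)^2,\qquad\|f\|_{\ba+1}\le CH^{-1}\|f\|_\ba.
\]
\item[(ii)] Let $\varpi$ be a positive function of $|k|$ with $|\log(\varpi(k)/\varpi(k'))|\le C|\log(|k|/|k'|)|$. Let $\chi$ be smooth, and even and $2$-periodic in each coordinate. Then, for some fixed $j$,
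\[
\|\varpi\widehat{\chi f}\|_{\ell^2}\le\|\chi\|_\infty\|\varpi\hat f\|_{\ell^2}+C\|\chi\|_{C^j}\big\||k|^{-1}\varpi\hat f\big\|_{\ell^2}.
\]
\item[(iii)] If the support of $f$ is $r$-separated with $r\le1$, then $\|f\|_{\ba+1}\ge cr\|f\|_\ba$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\sum_xf(x)\delta_x$ by odd reflections to a measure on $(\R/2\Z)^d$. Up to a constant, its Fourier coefficients are $\hat f(k)=\langle f,\varphi_k\rangle$, $k\in\Z^d$. They are odd in each $k_l$.

(i) Convolve this measure $2d$ times with the uniform density on $[-\frac1{2H},\frac1{2H}]^d$. Let $\mathcal W_H$ consist of those $f$ for which the result vanishes on $H^{-1}\Z^d$. Only $C_1N(1/H)$ lattice points of the torus are near enough to the reflected design to impose a condition. The Fourier series converges absolutely. By aliasing, $f\in\mathcal W_H$ satisfies
\[
\sum_{l\in\Z^d}\hat f(k+2Hl)\prod_{i=1}^d\Big(\frac{k_i}{k_i+2Hl_i}\Big)^{2d}=0,\qquad k\in\{1,\dots,H\}^d.
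\]
Thus $|k|^{-2d}|\hat f(k)|\le CH^{-2d}\sum_{l\ne0}|l|^{-2d}|\hat f(k+2Hl)|$. Since $2d-\ba\ge d$, the Cauchy--Schwarz inequality gives
\[
|k|^{-4d}\hat f(k)^2\le CH^{-2(2d-\ba)}\sum_{l\ne0}|k+2Hl|^{-2\ba}\hat f(k+2Hl)^2.
\]
The frequencies $k+2Hl$ are distinct and have norm at least $H$. Sum over $k$, and add the remaining $k\in\N^d$, for which $|k|\ge H$. This proves the first inequality. The second follows from H\"older's inequality between $\|\cdot\|_\ba$ and $\|\cdot\|_{2d}$.

(ii) Let $\hat\chi$ denote the Fourier coefficients of $\chi$. For $k,k'$ without zero coordinates,
\[
\varpi(k)\widehat{\chi f}(k)=\sum_{k'}\hat\chi(k-k')\varpi(k')\hat f(k')+\sum_{k'}\hat\chi(k-k')(\varpi(k)-\varpi(k'))\hat f(k').
\]
Bound the first sum by Parseval's identity. For the second, use Young's inequality and $|\varpi(k)-\varpi(k')|\le C(1+|k-k'|)^C\varpi(k')/|k'|$.

(iii) Let $g(s)=\sum_{x,y}f(x)f(y)q_s(x,y)\ge0$. Then $\|f\|_\ba^2\asymp\int_0^\infty s^\alpha g\dd s$ and $\|f\|_{\ba+1}^2\asymp\int_0^\infty s^{\alpha+1}g\dd s$. On $s\ge cr^2$ the integrands compare as required. On $s\le cr^2$ the integrals do, because $g(s)\asymp s^{-d/2}\sum_xf(x)^2$ by Lemma \ref{covl}(iii).
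\end{proof}

By a cut-off and reflection, every smooth function on $\R^d$ agrees on $D$ with a function $\chi$ as in (ii).

\begin{proof}[Proof of Proposition \ref{curv}]
We choose constants $\epsilon$, $L$ and $C_0$, in this order. If $m<C_0N$, take $\check\kappa=\hat\kappa$. Now let $m\ge C_0N$. By Step 1 of the previous proof we may assume stationarity.

\emph{The statistics.} With $f^\kappa(x)=e^{-\kappa^\top x/2}f(x)$ and $e^b=\sigma^2\eta^{-\ba}/2$,
\[
\Var\langle f,X_t\rangle=e^b\,\mathcal Q(f),\qquad\mathcal Q(f)=\sum_k(\pi^2|k|^2+\gamma)^{-\ba}\widehat{f^\kappa}(k)^2.
\]
Lemma \ref{four}(ii) gives
\[
\mathcal Q(f)\asymp\|f\|_\ba^2,\qquad|\nabla_\kappa\mathcal Q(f)|\le C\|f\|_\ba^2,\qquad-\partial_\gamma\mathcal Q(f)\asymp\|f\|_{\ba+1}^2.
\]
Let $\mathcal W$ be a subspace of some $\mathcal W_H$ with $H\ge H_0:=\lceil\sqrt n\rceil$. Let $f_1,\dots,f_\nu$ be a $\|\cdot\|_\ba$-orthonormal basis of $\mathcal W$, and put
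\[
T_{\mathcal W}=\frac1{\nu|\mathcal T|}\sum_{i\in\mathcal T}\sum_{j=1}^\nu\langle f_j,X_{t_i}\rangle^2,\qquad\Lambda_{\mathcal W}(b,\kappa,\gamma)=\log\E T_{\mathcal W}=b+\log\Big(\frac1\nu\sum_j\mathcal Q(f_j)\Big).
\]
In \eqref{spec} we have $p(\tau,\omega)\le1+2/\tau$, and $n\|f\|_{\ba+1}^2\le C\|f\|_\ba^2$ on $\mathcal W_H$. So the covariance matrix of $(\langle f_j,X_{t_i}\rangle)_{i,j}$ has bounded norm. Since $\E T_{\mathcal W}\asymp1$, it follows that
\begin{equation}\label{TW}
\log T_{\mathcal W}-\Lambda_{\mathcal W}=\Oo_\Pp\big((n\nu)^{-1/2}\big).
\end{equation}

\emph{Local subspaces.} Partition $D$ into $\lceil1/\epsilon\rceil^d$ equal cubes. Keep those cubes $U$ that contain at least $\epsilon^{d+1}m$ sites, and let $x_U$ be their centres. The other cubes contain at most $C\epsilon m$ sites in total. For small $\epsilon$, Assumption \ref{A2} therefore gives
\[
\max_U|u_0-u^\top x_U|\ge c_1|(u_0,u)|\qquad\text{for all }(u_0,u)\in\R^{d+1},
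\]
with $c_1$ independent of $\epsilon$.

Let $H$ be the largest number of the form $2^jH_0$, $j\ge0$, with $C_1N(1/H)\le\epsilon^{d+1}m/2$. It exists if $C_0$ is large. The elements of $\mathcal W_H$ supported in $U$ form a space of dimension at least $\epsilon^{d+1}m/2$. Write $\Lambda_U$ for the associated function. Apply Lemma \ref{four}(ii) with a function $\chi$ that equals $x_l-x_{U,l}$ on $U$ and has $\|\chi\|_\infty\le2\epsilon$. Together with part (i), this gives
\[
|\nabla_\kappa\Lambda_U+x_U|\le C\epsilon+C_\epsilon/H,\qquad|\partial_\gamma\Lambda_U|\le CH^{-2}.
\]
Fix $\epsilon$ so that the first bound is at most $c_1/2$ for large $n$.

\emph{A coarse subspace.} By the maximality of $H$, there is an $L/H$-separated subset of $S$ with at least $c_\epsilon L^{-d}m$ points. The elements of $\mathcal W_{H_0}$ supported on it form a space of dimension at least $c_\epsilon L^{-d}m-CN$. This is of order $m$ once $C_0$ is large. By Lemma \ref{four}(iii), the associated function $\Lambda_*$ satisfies $-\partial_\gamma\Lambda_*\ge cL^2H^{-2}$ and $|\nabla_\kappa\Lambda_*|\le C$, with $c,C$ independent of $L$.

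\emph{Conclusion.} For two parameter values, let $d_1=|(b,\kappa)-(b',\kappa')|$ and $d_2=H^{-2}|\gamma-\gamma'|$. Let $d_*$ be the largest absolute difference between their values of $\Lambda_*$ or of any $\Lambda_U$. The mean value theorem gives
\[
d_*\ge\tfrac12c_1d_1-Cd_2,\qquad d_*\ge cL^2d_2-Cd_1.
\]
For large $L$ these inequalities imply $d_1\le Cd_*$. Let $(\check b,\check\kappa,\check\gamma)$ minimize $\max_{\mathcal W}|\log T_{\mathcal W}-\Lambda_{\mathcal W}|$ over the admissible parameters, where $\mathcal W$ runs through the boundedly many spaces just constructed. By \eqref{TW}, the distance $d_*$ between this estimator and the true value is $\Oo_\Pp((nm)^{-1/2})$.
\end{proof}

\subsection{Proofs of Section \ref{s5}}
\begin{proof}[Proof of Proposition \ref{lower}]
We compare a point $\theta$, whose unknown components are interior to their ranges, with an alternative indexed by a small $t>0$. Multiply the data by $e^{\kappa^\top y/2}$. Their covariance matrix is then $\Sigma$ under $\theta$, and some $\Sigma'$ under the alternative. Let $\mu_i$ be the eigenvalues of $\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}$. If $\sum\mu_i^2\le1/4$, the Kullback--Leibler divergence $\frac12\sum(\mu_i-\log(1+\mu_i))$ is at most $1/8$. By Pinsker's inequality, every test then errs with probability at least $1/4$ under one of the hypotheses. It remains to bound $\sum\mu_i^2$.

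(i) Multiply $\eta$ by $1+t$ and $\sigma^2$ by $(1+t)^\ba$. This is a change of the time scale, and it multiplies $\sigma_0^2$ by $(1+t)^a$. In \eqref{spec} it only replaces $p(\tau,\omega)$ by $p((1+t)\tau,\omega)$. By \eqref{pb},
\[
|p((1+t)\tau,\omega)-p(\tau,\omega)|\le Ct\,\frac\tau{\sinh\tau}\,p(\tau,\omega)\le Ct\,\tau^{-(2d-\ba)}.
\]
The first inequality shows that $|\mu_i|\le Ct$.

Let $H=2^j\lceil\sqrt n\rceil$ with $j\ge0$, and suppose that $f_0,\dots,f_n\in\mathcal W_H$. The second inequality and Lemma \ref{four}(i) give
\[
|\Sigma'[f]-\Sigma[f]|\le Ct\,n^{2d-\ba}\sum_i\|f_i\|_{2d}^2\le Ct\,4^{-jd}\sum_i\sum_{|k|\ge H}|k|^{-2\ba}\hat f_i(k)^2\le Ct\,4^{-jd}\,\Sigma[f].
\]
The last step uses $p(\lambda_k\Delta,\omega)\ge c$ for $|k|\ge\sqrt n$. These $f$ form a space of codimension at most $C2^{jd}nN$. By the min-max principle, at most $C2^{jd}nN$ of the $|\mu_i|$ exceed $Ct4^{-jd}$. Hence
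\[
\sum_i\mu_i^2\le Ct^2nN\sum_{j\ge0}2^{jd}16^{-jd}\le Ct^2nN,
\]
and we take $t=c(nN)^{-1/2}$.

(ii) Multiplying $\sigma^2$ by $1+t$ gives $\mu_i=t$. Adding $t$ to $\kappa_l$ gives $\Sigma'[f]=\Sigma[f+\chi f]$, where $\chi=e^{-tx_l/2}-1$ on $D$. By \eqref{pb}, the weight $\varpi(k)=(\lambda_k^{-\ba}p(\lambda_k\Delta,\omega))^{1/2}$ satisfies the hypothesis of Lemma \ref{four}(ii), uniformly in $n$ and $\omega$. Apply the lemma to the real and imaginary parts of $\sum_jf_je^{\mathrm ij\omega}$ and integrate over $\omega$. This gives $\Sigma[\chi f]\le Ct^2\Sigma[f]$, so $|\mu_i|\le Ct$. In both cases $\sum\mu_i^2\le Ct^2nm$, and we take $t=c(nm)^{-1/2}$.

(iii) Add $t$ to $a$ and multiply $\sigma^2$ by $n^t$. Write $\Sigma=\sum_k\Sigma_k$ according to \eqref{spec}, and put $\tau_k=\lambda_k\Delta$. Then $\Sigma'=\sum_k\tau_k^{-t}\Sigma_k$. The matrices $P_k=\Sigma^{-1/2}\Sigma_k\Sigma^{-1/2}$ are positive semi-definite and sum to $I$. With $c_k=\tau_k^{-t}-1$, and since $\tr(P_kP_l)\ge0$,
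\begin{equation}\label{ck}
\sum_i\mu_i^2=\sum_{k,l}c_kc_l\tr(P_kP_l)\le\sum_kc_k^2\tr P_k.
\end{equation}
We claim that, for $L\ge1$,
\begin{equation}\label{tails}
\sum_{\tau_k\ge L}\tr P_k\le CnmL^{-a},\qquad\sum_{\tau_k\le1/L}\tr P_k\le CnmL^{-(1-a)/3}.
\end{equation}
The first bound follows from $\Sigma\ge c\Delta^aI$, which is Lemma \ref{covl}(iii), and from $\sum_{\tau_k\ge L}\lambda_k^{-\ba}\le C(\Delta/L)^a$.

For the second bound we may assume $L\le Cn$, as otherwise the sum is empty. Let $\Sigma^-=\sum_{\tau_k\le1/L}\Sigma_k$. Under this covariance, a temporal increment has variance at most $C\Delta\sum_{\tau_k\le1/L}\lambda_k^{-\alpha}\le C\Delta^aL^{a-1}$. Cut the time indices into $\Oo(n/\ell)$ segments of length at most $\ell=\lceil L^{(1-a)/3}\rceil$. Let $\Pi$ be the orthogonal projection that subtracts the segment means at each site. Then $\tr(\Pi\Sigma^-)\le Cnm\ell^2\Delta^aL^{a-1}$.

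Compute $\tr(\Sigma^{-1}\Sigma^-)$ in a $\Sigma$-orthonormal basis that extends a basis of the range of $\Pi$. As $\Sigma\ge c\Delta^aI$, the vectors in this range contribute at most $C\Delta^{-a}\tr(\Pi\Sigma^-)$. The other $\Oo(nm/\ell)$ vectors contribute at most one each, because $\Sigma^-\le\Sigma$. This proves \eqref{tails}.

Fix $0<\epsilon<\min(a,(1-a)/3)$. For small $t$ we have $c_k^2\le Ct^2\max(\tau_k,1/\tau_k)^\epsilon$. Summing \eqref{ck} over dyadic ranges of $\tau_k$ and using \eqref{tails}, we get $\sum\mu_i^2\le Ct^2nm$. Take $t=c(nm)^{-1/2}$. The two values of $\alpha'$ then differ by $t$, and those of $\sigma_0^2$ by $(n^t-1)\sigma_0^2\ge ct\log n$.
\end{proof}

\end{document}
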